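# Sparse and Chaotic Current Distributions in Strongly Disordered Films

Claude

*Autonomous unpublished manuscript*

## *Sharp Scaling Laws for Link Enabling and Link Reweighting*

## Abstract

The resistance of a strongly inhomogeneous conductor is controlled by a small, condition-dependent set of links. This set can broaden (link enabling) or be replaced (link reweighting). We prove scaling laws, sharp up to constant factors, for both modes in an Ohmic square network whose log-resistances span a range $\kappa$. The power is dissipated in links of density $L(1/\kappa)^{-2}$, where $L$ is the percolation correlation length. Random changes of the log-resistances with amplitude $1\ll A\ll\kappa$ preserve the sheet resistance and the order of this density, yet relocate almost all of the power. For continuously distributed changes, the fraction left in place is of order $[L(A/\kappa)/L(1/\kappa)]^2$. For two-state switching it is larger by a factor $A$. With $\nu=4/3$, these fractions scale as $A^{-8/3}$ and $A^{-5/3}$. The two modes are thus governed by a single function.

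## 1. Introduction

A film can be fully connected while its resistance depends on very few of its contacts. When the contact resistances are exponentially distributed, the good contacts act as shorts and the poor ones as breaks. The measured response then belongs to a sparse set of bottlenecks between these extremes.

Beliayev, Mirzoiev and Horielyi [1] used this picture to compare percolating Au films with $CrO_2$ compacts. With Cohn's theorem [2] as a guide, they distinguished *enabling*, which alters the breadth of the active network, from *reweighting*, which alters its membership. Their account is qualitative. It does not say how broad the network is, how strong a perturbation must be to reconfigure it, or how much of it survives.

Critical-path analysis [3] addresses the first question. It predicts that the key resistors are separated by a length of order $\kappa^\nu$ [4], [5], and simulations support this scale [6], [7]. Rigorous work has established the exponential factor in the hopping conductivity [8]. To our knowledge, the density of dissipating links has not been derived rigorously, and no law for their survival under perturbation has been proposed. The latter is an electrical counterpart of chaos in spin glasses [9] and of noise sensitivity in percolation [10], [11].

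The aim of this article is to answer all three questions in the standard lattice model of hopping transport. The main step is a deterministic inequality that bounds the power in a link by how nearly pivotal it is. It allows known estimates for percolation to be transferred to the solution of Kirchhoff's equations.

## 2. Transport Weights and Two Laws of Reconfiguration

### 2.1 Model and results

Consider an $N\times N$ periodic square lattice in a unit horizontal field. Link $\alpha$ has resistance $e^{x_\alpha}$. Its voltage $v_\alpha$ is $1$ (horizontal links) or $0$ (vertical links), plus the difference of a single-valued function at its ends. The currents $i_\alpha=e^{-x_\alpha}v_\alpha$ are conserved at every node. Inside any square, the voltages derive from a potential $\phi$.

Write $w_\alpha=i_\alpha v_\alpha$ and $W=\sum w_\alpha$. For the sheet resistance $\mathcal R=N^2/W$, Cohn's theorem reads

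$$\partial\ln\mathcal R/\partial x_\alpha=w_\alpha/W=:p_\alpha. \tag{1}$$

We compare two states of one sample,

$$x_\alpha=y_\alpha+A\eta_\alpha,\qquad x'_\alpha=y_\alpha+A\eta'_\alpha,\qquad 0\le A\le\kappa/16 .$$

The frozen disorder $y_\alpha$ is uniform on $[-\kappa/2,\kappa/2]$. The variables $\eta_\alpha,\eta'_\alpha$ have a fixed symmetric law on $[-1,1]$, not concentrated at zero. All these variables are independent, and primes denote the second state. For activated barriers, $\kappa\propto1/T$.

The law of $x_\alpha$ is symmetric. Duality [12] and convergence of periodic approximations [13] therefore give $W/N^2\to1$ in probability in both states. Also $e^{-\kappa}\le W/N^2\le e^\kappa$.

We measure the breadth of the active network and the overlap of the two states by

$$D(\kappa)=\Big(\frac1N\,\mathbb E\sum_\alpha\sqrt{p_\alpha}\Big)^2,\qquad O=\mathbb E\sum_\alpha\min(p_\alpha,p'_\alpha).$$

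If $M$ links share the power equally, then $D=M/N^2$. The overlap $O$ is the fraction of the power that stays in place.

Let $\pi(r,R)$ be the four-arm probability of critical bond percolation. This is the probability that a square annulus of radii $r<R$ has two open crossings not connected within it. Put $\pi(R)=\pi(1,R)$, with value $1$ for degenerate annuli. Define

$$L(\delta)=\min\{R\ge1:R^2\pi(R)\ge1/\delta\},\qquad n_s=L(s/\kappa),\quad n=n_1,\quad \ell=n_A .$$

By Kesten's relation [14], $L(\delta)$ is comparable to the correlation length at occupation $1/2\pm\delta$.

The symbols $\lesssim,\asymp$ and the constants $c,C$ involve only factors that depend on the law of $\eta$. All statements hold for $\kappa$ above a fixed constant and for $N\to\infty$ with the other parameters fixed.

**Theorem 1 (breadth).** *We have $D(\kappa)\asymp n^{-2}$. For every $s\ge1$ there is a set $S_s$ of links, with membership decided by the resistances within distance $n$, such that*

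$$\mathbb E|S_s|\lesssim (N/n_s)^2,\qquad \mathbb E\sum_{\alpha\notin S_s}p_\alpha\lesssim e^{-s/8}.$$

*Conversely, the expected number of links with $p_\alpha\ge c(n/N)^2$ is at least $c(N/n)^2$.*

**Theorem 2 (overlap).** *Let $1\le A\le\kappa/16$ and $Q=\mathbb P(A|\eta-\eta'|\le1)$. Then*

$$O\asymp\mathbb E\sum_\alpha\sqrt{p_\alpha p'_\alpha}\asymp AQ\,\Big(\frac{\ell}{n}\Big)^2\asymp AQ\,\frac{D(\kappa)}{D(\kappa/A)}, \tag{2}$$

*where $D(\kappa/A)$ refers to the unperturbed model of range $\kappa/A$.*

If $\eta$ has a bounded density, then $Q\asymp1/A$. If it has an atom, as in two-state switching, then $Q\asymp1$.

*Table 1. Scaling of the two modes. The last column uses $\nu=4/3$ and omits subpolynomial factors.*

| Mode | Quantity | Proved order | Power law |
|---|---|---|---|
| **Enabling by temperature** | $D$ | $n^{-2}$ | $T^{8/3}$ |
| **Continuous reweighting** | $O$ | $(\ell/n)^2$ | $A^{-8/3}$ |
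| **Two-state reweighting** | $O$ | $A(\ell/n)^2$ | $A^{-5/3}$ |

The value $\nu=4/3$ is proved for site percolation on the triangular lattice [16] and is the accepted value on the square lattice. Neither theorem uses it. Unconditionally, $\pi(r,R)\lesssim(r/R)^{1+c}$ [10], so the two overlaps are at most $CA^{-2-c}$ and $CA^{-1-c}$.

### 2.2 Percolation input

We use three published facts.

**(P1)** One has $\pi(r,R)\asymp\pi(R)/\pi(r)$ and $\pi(r,R)\gtrsim(r/R)^{2-c}$ [10], [14], [15]. Consequently, for $1\le s\le\kappa$,

$$\sum_{k\le R}k\pi(k)\lesssim R^2\pi(R),\qquad \frac s\kappa\pi(n_s)\asymp n_s^{-2},\qquad s^{1/2}\lesssim\frac n{n_s}\lesssim s^C. \tag{3}$$

**(P2)** Crossings decay exponentially beyond the correlation length [14], [15]. In our variables, let $1\le u\le\kappa$. The probability that links with $x<-u$ form a path of diameter at least $R/2$ in a given square of radius $10R$ is at most $Ce^{-cR/n_u}$. The same holds for dual paths that cross only links with $x>u$.

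**(P3)** Resample each link of a critical configuration with probability $\theta$. For $r\ge L(\theta)$, four arms cross the annulus $(r,R)$ both before and after resampling with probability at most $C\pi(r,R)^2$. This is due to Tassion and Vanneuville ([11], Theorem 1.4 and the section on the square lattice).

The configurations $\{x<0\}$ and $\{x'<0\}$ form such a pair, with $\theta=2(A/\kappa)\mathbb E|\eta-\eta'|$. For $A\ge1$, split the annulus at $L(\theta)\asymp\ell$. The joint four-arm probability is then at most

$$C\,\frac{g(R)}{g(r)},\qquad g(R)=\begin{cases}\pi(R),&R\le\ell,\\ \pi(R)^2/\pi(\ell),&R\ge\ell.\end{cases} \tag{4}$$

## 3. Link Enabling and the Breadth of the Active Network

### 3.1 Dissipation requires near-pivotality

Let $B_\alpha(h)$ consist of the links in the square of radius $h\ge1$ about the left or lower end of $\alpha$. A set $\omega\subset B_\alpha(h)\setminus\{\alpha\}$ is a *witness of tolerance $s$* if:

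- it contains every link of the square with $x<x_\alpha-s$;
- it contains no link with $x>x_\alpha+s$;
- it connects both ends of $\alpha$ to the boundary of the square, but not to each other.

Let $t_\alpha(h)$ be the least $s\ge0$ for which a witness exists.

**Lemma 1.** *With $M=\sum_{\beta\in B_\alpha(h)}\sqrt{w_\beta}$, one has $\sqrt{w_\alpha}\le e^{-t_\alpha(h)/2}M$.*

*Proof.* Suppose $\sqrt{w_\alpha}>e^{-s/2}M$. It suffices to construct a witness of tolerance $s$. Call a link *short* if $x<x_\alpha-s$ and *blocking* if $x>x_\alpha+s$. Since $|v|=e^{x/2}\sqrt w$ and $|i|=e^{-x/2}\sqrt w$,

$$\sum_{\rm short}|v_\beta|<|v_\alpha|,\qquad \sum_{\rm blocking}|i_\beta|<|i_\alpha| .$$

By the first inequality, some level $\phi_0$ between the potentials of the ends of $\alpha$ is spanned by no short link. Choose it different from all node potentials.

Current flows downhill, so it decomposes into monotone paths from boundary to boundary. The paths through $\alpha$ carry total current $|i_\alpha|$. By the second inequality, one of them avoids all blocking links. This path crosses $\phi_0$ only at $\alpha$.

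Let $\omega$ consist of the short links and this path, with $\alpha$ removed. It joins both ends of $\alpha$ to the boundary. None of its links crosses $\phi_0$, so it does not join the ends to each other. ∎

We eliminate $M$ by the absorption argument familiar from interior elliptic estimates. Let $\Lambda$ be a square or a square annulus. For $\beta\in\Lambda$, let $d_\beta\ge0$ be the largest integer with $B_\beta(d_\beta)\subset\Lambda$. Put

$$h_\beta=\min(\lfloor d_\beta/2\rfloor,n),\qquad \lambda_\beta=(1+h_\beta)^2/n^2,\qquad t_\beta=t_\beta(h_\beta),$$

with $t_\beta=0$ when $h_\beta=0$.

**Lemma 2.** *Suppose $w_\beta\le b_\beta^4$ on $\Lambda$, and let $Z=\sum_\Lambda\lambda_\beta b_\beta e^{-t_\beta/4}$. Then*

$$Y:=\sum_\Lambda\lambda_\beta^2\sqrt{w_\beta}\le16Z^2,\qquad \lambda_\beta\sqrt{w_\beta}\le16\,b_\beta e^{-t_\beta/4}Z .$$

*Proof.* Every link of $B_\beta(h_\beta)$ has weight at least $\lambda_\beta/4$. Lemma 1 therefore gives $\sqrt{w_\beta}\le16e^{-t_\beta/2}\lambda_\beta^{-2}Y$, and this is trivial if $h_\beta=0$. Taking the geometric mean with $\sqrt{w_\beta}\le b_\beta^2$ gives

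$$\lambda_\beta\sqrt{w_\beta}\le4b_\beta e^{-t_\beta/4}\sqrt Y .$$

Multiply by $\lambda_\beta$ and sum to get $Y\le4Z\sqrt Y$. Both claims follow. ∎

### 3.2 Counting nearly pivotal links

Call a configuration *$s$-admissible* if it contains all links with $x<-s$ and none with $x>s$. Let $T_s(r,R)$ be the event that some $s$-admissible configuration has four arms across the annulus $(r,R)$. The next lemma adapts the stability argument of Garban, Pete and Schramm [10] to two correlated states.

**Lemma 3.** *There is $\varepsilon\in(0,1]$ such that, for $s\ge1$ and $r\le R\le m_s:=L(s/(\varepsilon\kappa))$,*

$$\mathbb P(T_s(r,R))\lesssim\frac{\pi(R)}{\pi(r)},\qquad \mathbb P(T_s(r,R)\cap T_s'(r,R))\lesssim\frac{g(R)}{g(r)} .$$

*The first bound also holds with $y$ in place of $x$. The second assumes $A\ge1$.*

Note that $m_s\asymp n_s$ and $m_s\le n$.

*Proof.* We treat both bounds together, taking $x'=x$ and $g=\pi$ for the first. Let $P(r,R)$ be the probability in question. We prove $P(r,R)\le Kg(R)/g(r)$ by induction on $R$ and, at fixed $R$, on decreasing $r$. For large $K$ this is trivial when $R<16r$.

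Take an admissible configuration with four arms. In the middle annulus $(2r,R/2)$, reset its links one at a time to their states in $\{x<0\}$. Only links with $|x|\le s$ change, and admissibility is preserved. Do the same in the primed state. If the arms survive in both states, the two critical configurations have four arms across $(2r,R/2)$.

Otherwise, changing some link $\beta$ at radius $k\in[2r,R/2]$ alters the number of crossing clusters. Without $\beta$, its ends must then lie in distinct clusters that both reach the boundary of the annulus. Hence $T_s(2,k/4)$ or $T'_s(2,k/4)$ occurs around $\beta$. The joint events in $(r,k/2)$ and $(2k,R)$ also occur.

These three events and the condition $\min(|x_\beta|,|x'_\beta|)\le s$ involve disjoint sets of links. The last has probability at most $4s/\kappa$. By (4) and the induction hypothesis,

$$P(r,R)\le\frac{g(R)}{g(r)}\Big[C+CK^2K_1\frac s\kappa\sum_{k\le R/2}k\pi(k)\Big].$$

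Here $K_1$ is the constant in the first bound, equal to $K$ while that bound is being proved. By (3) and $R\le m_s$, the factor $(s/\kappa)\sum k\pi(k)$ is at most $C\varepsilon$. Choose $K\ge2C$ and then $\varepsilon$ small. ∎

**Lemma 4.** *For $1\le h\le n$, one has $\mathbb E\,e^{-t_\beta(h)/4}\lesssim h^{-2}$.*

*Proof.* It suffices to show $\mathbb P(t_\beta(h)\le s)\lesssim s^Ch^{-2}$ for $s\ge1$. Put $u_0=\max\{s,\kappa/(h^2\pi(h))\}$. Then $n_{u_0}\asymp\min(h,n_s)\gtrsim s^{-C}h$. We may assume $u_0\le\kappa$, since otherwise $n_{u_0}=1$ and the claim is trivial.

If $|x_\beta|\le4u$ with $u_0\le u\le\kappa$, a witness is $5u$-admissible. It has four arms out to radius $\min(h/2,m_{5u})\asymp n_u$. By Lemma 3 and (3), these conditions have probability $\lesssim(u/\kappa)\pi(n_u)\asymp n_u^{-2}$. This covers $|x_\beta|\le2u_0$.

Now let $2u<|x_\beta|\le4u$ with $u=2^ju_0$. The witness also forces a crossing of the annulus $(h/2,h)$. The crossing is a path with $x<-u$ if $x_\beta<0$, and a dual path with $x>u$ if $x_\beta>0$. By (P2), this costs an independent factor $Ce^{-ch/n_u}$.

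Since $h\gtrsim n_{u_0}$ and $n_{u_0}/n_u\gtrsim2^{j/2}$, the terms $n_u^{-2}e^{-ch/n_u}$ sum to at most $Cn_{u_0}^{-2}$. ∎

Now fix a link $\alpha$ and take $\Lambda=B_\alpha(2n)$, so that $h_\alpha=n$. Define

$$\tau_\beta=|x_\beta|+t_\beta,\qquad Z_\alpha=\sum_{\beta\in\Lambda}\lambda_\beta e^{-\tau_\beta/4}.$$

If $\tau_\beta\le s$, then $|x_\beta|\le s$ and the witness is $s$-admissible. Lemma 3 therefore gives

$$\mathbb P(\tau_\alpha\le s)\lesssim n_s^{-2}. \tag{5}$$

**Lemma 5.** *One has $\mathbb E[e^{-\tau_\alpha/8}Z_\alpha]\lesssim n^{-2}$ and, for $A\ge1$,*

$$\mathbb E\big[e^{-(\tau_\alpha+\tau'_\alpha)/16}(Z_\alpha+Z'_\alpha)\big]\lesssim Q\,g(n)/\kappa .$$

*Proof.* We prove the second bound. The first is the same calculation with $x'=x$, $g=\pi$ and $Q=1$.

Let $q_j=\mathbb P(A\eta\in[j,j+1))$. The inequality $q_jq_k\le(q_j^2+q_k^2)/2$ gives

$$Q\asymp\sum_jq_j^2,\qquad \mathbb P(A|\eta-\eta'|\le2s)\lesssim sQ. \tag{6}$$

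Hence $\mathbb P(|x_\alpha|,|x'_\alpha|\le s)\lesssim s^2Q/\kappa$.

Let $\beta\ne\alpha$ lie at distance $k$ from $\alpha$, with $k$ taken to be at least $1$. The event $\{\tau_\alpha,\tau'_\alpha,\tau_\beta\le s\}$ implies the following independent events, with degenerate annuli omitted:

- $|x_\alpha|,|x'_\alpha|\le s$, and $|x_\beta|\le s$;
- $T_s\cap T'_s$ around $\alpha$, in the annuli $(2,\min(k/4,m_s))$ and $(2k,m_s)$;
- $T_s$ around $\beta$, in the annulus $(2,\min(k/4,m_s,h_\beta))$.

By Lemma 3, its probability is at most

$$C\,\frac{s^2Q}{\kappa}\,g(m_s)\cdot\frac s\kappa\big[\pi(k)+\pi(m_s)+\pi(h_\beta)\big].$$

By (P1), $g(m_s)\lesssim s^Cg(n)$, $\pi(m_s)\lesssim s^C\pi(n)$ and $\lambda_\beta\pi(h_\beta)\lesssim\pi(n)$. The bracket, summed over $\beta$ with weights $\lambda_\beta\le4$, is therefore $\lesssim s^Cn^2\pi(n)\asymp s^C\kappa$.

The term $\beta=\alpha$ is bounded by $Cs^2Qg(m_s)/\kappa$. Thus

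$$\sum_\beta\lambda_\beta\,\mathbb P(\tau_\alpha,\tau'_\alpha,\tau_\beta\le s)\lesssim s^CQg(n)/\kappa .$$

Sum over integers $s\ge1$ with weights $e^{-(s-1)/16}$. The term with $Z'_\alpha$ is equal by symmetry. ∎

### 3.3 Separating a region from its surroundings

The voltage across a square is correlated with the resistances inside it. To remove this dependence, let $H(R)$ be the supremum of

$$\max\Big\{\big(\operatorname{osc}_{B_\alpha(R)}\phi\big)^2,\ \max_{\beta\in B_\alpha(R)}i_\beta^2\Big\}$$

over all replacements of the log-resistances in $B_\alpha(R)$ by values in $[-\kappa,\kappa]$. It increases with $R$ and depends only on links outside $B_\alpha(R)$.

**Lemma 6.** *The variable $H:=H(2n)$ satisfies $\mathbb EH\lesssim n^2$.*

*Proof.* Put $R_k=2n\,8^k$ and $\Lambda_k=B_\alpha(R_{k+1})\setminus B_\alpha(R_k)$. Call $\Lambda_k$ *good* if:

- a dual circuit $\Gamma^*$ between radii $3R_k$ and $4R_k$ crosses only links with $x\ge-s_0$;
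- a circuit $\Gamma$ between radii $4R_k$ and $5R_k$ uses only links with $x\le s_0$;
- $\sum_{\Lambda_k}\lambda_\beta e^{-t_\beta/4}\le K64^k$.

By (P2), Lemma 4 and Markov's inequality, we can fix $s_0$ and $K$ so that each annulus is bad with probability at most $\delta=64^{-14}$. Goodness depends only on links of the annulus.

Suppose $\Lambda=\Lambda_k$ is good. Let tildes denote the solution after any replacement inside $B_\alpha(R_k)$, and let $W_\Lambda$ be the power in $\Lambda$. Apply Lemma 2 with $b_\beta=W_\Lambda^{1/4}$. Since $\lambda_\beta\ge1$ on both circuits,

$$\sum_\Gamma|v_\beta|,\ \sum_{\Gamma^*}|i_\beta|\le a\sqrt{W_\Lambda},\qquad a=16e^{s_0/2}K^264^{2k}. \tag{7}$$

The same bounds hold with tildes. By the maximum principle, the first sum bounds the oscillation of $\phi$ inside $\Gamma$. By the path decomposition of the current, the second bounds every current inside $\Gamma^*$.

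Let $I$ be the set of links with an end inside $\Gamma^*$. The difference $v-\tilde v$ is a gradient on the torus, and $i-\tilde i$ is conserved. Hence $\sum(i-\tilde i)(v-\tilde v)=0$, that is,

$$X:=W_I+\tilde W_I+\sum_{\beta\notin I}e^{-x_\beta}(v_\beta-\tilde v_\beta)^2=\sum_{\beta\in I}(i_\beta\tilde v_\beta+\tilde i_\beta v_\beta).$$

Summation by parts turns each term on the right into a sum over $\Gamma^*$ of current times potential. The net current through $\Gamma^*$ vanishes, so only the oscillation of the potential matters. By (7), $X\le2a^2(W_\Lambda\tilde W_\Lambda)^{1/2}$.

On the other hand, $\tilde W_\Lambda\le2W_\Lambda+2X$. Together these give $\tilde W_\Lambda\le36a^4W_\Lambda$. Using (7) with tildes, we conclude that

$$H(R_k)\le36a^6W_{\Lambda_k}\quad\text{whenever }\Lambda_k\text{ is good}.$$

Now decompose according to the first good annulus. The variable $H(R_k)\mathbf 1\{\Lambda_k\text{ good}\}$ is independent of $\Lambda_0,\dots,\Lambda_{k-1}$. Translation invariance gives $\mathbb EW_{\Lambda_k}\lesssim64^kn^2$. Therefore

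$$\mathbb EH\lesssim\sum_k\delta^k64^{13k}n^2+o(1)\lesssim n^2 .$$

The $o(1)$ term covers the case in which every annulus that fits in the torus is bad. That event has probability $O(N^{-3})$, while $H\le C(\kappa)N^2$ always. ∎

### 3.4 The number of controlling links

*Proof of Theorem 1.* For $\beta\in B_\alpha(2n)$, both $v_\beta^2$ and $i_\beta^2$ are at most $H$, so $w_\beta\le e^{-|x_\beta|}H$. Lemma 2 with $b_\beta=H^{1/4}e^{-|x_\beta|/4}$ bounds $\sqrt{w_\alpha}$. Combining this bound with $w_\alpha\le H$ gives

$$\sqrt{w_\alpha}\le16\sqrt H\,e^{-\tau_\alpha/4}Z_\alpha,\qquad w_\alpha\le16H\,e^{-\tau_\alpha/4}Z_\alpha. \tag{8}$$

Here $H$ is independent of $(\tau_\alpha,Z_\alpha)$. Lemmas 5 and 6 yield

$$\mathbb E\sqrt{w_\alpha}\lesssim\frac1n,\qquad \mathbb E[\sqrt{w_\alpha};\tau_\alpha>s]\lesssim\frac{e^{-s/8}}n,\qquad \mathbb E[w_\alpha;\tau_\alpha>s]\lesssim e^{-s/8}. \tag{9}$$

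Take $S_s=\{\alpha:\tau_\alpha\le s\}$. Its size is controlled by (5).

For the lower bound, horizontal voltages have mean $1$, so $\mathbb E\operatorname{osc}_{B_\alpha(n)}\phi\ge n$. Consider the event that a circuit with $x\le s$ surrounds $B_\alpha(n)$ within $B_\alpha(2n)$. On it, the oscillation is at most $e^{s/2}\sum_{B_\alpha(2n)}\sqrt{w_\beta}$.

For a large fixed $s$, the complementary event contributes at most $n/2$ to the mean, by (P2), Lemma 6 and the Cauchy–Schwarz inequality. Hence $\mathbb E\sqrt{w_\alpha}\gtrsim1/n$ for at least one link orientation.

For that orientation, let

$$\chi_\alpha=\mathbf 1\{\tau_\alpha\le s_1,\ w_\alpha\ge bn^2\}.$$

Fix $s_1$ large by (9), and then $b$ small by (5), so that $\mathbb E[\sqrt{w_\alpha}\chi_\alpha]\gtrsim1/n$. Since $\mathbb Ew_\alpha\le2$, Cauchy–Schwarz gives

$$\mathbb E\chi_\alpha\gtrsim n^{-2}. \tag{10}$$

Finally, $W/N^2$ tends to $1$ in probability and is bounded above and below at fixed $\kappa$. We may therefore replace $p_\alpha$ by $w_\alpha/N^2$ in every assertion. ∎

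## 4. Link Reweighting and the Loss of Overlap

### 4.1 Large perturbations

*Proof of Theorem 2.* By (3),

$$\frac{\pi(n)}{\pi(\ell)}\asymp A\Big(\frac\ell n\Big)^2. \tag{11}$$

For the upper bound, apply the second inequality in (8) to both states:

$$\sqrt{w_\alpha w'_\alpha}\le8\sqrt{HH'}\,e^{-(\tau_\alpha+\tau'_\alpha)/8}(Z_\alpha+Z'_\alpha).$$

The factor $\sqrt{HH'}$ depends only on links outside $B_\alpha(2n)$, and the other factors only on links inside. Lemmas 5 and 6 give

$$\mathbb E\sqrt{w_\alpha w'_\alpha}\lesssim n^2Q\,g(n)/\kappa\asymp Q\,\pi(n)/\pi(\ell). \tag{12}$$

For the lower bound, we use the fact that both states must select their controlling links from a sparse set fixed by $y$. Put

$$\chi_{\alpha,j}=\chi_\alpha\mathbf 1\{A\eta_\alpha\in[j,j+1)\}.$$

The density of $y_\alpha$ is constant, and $s_1+A\le\kappa/2$. Conditionally on the field $x$, with $|x_\alpha|\le s_1$, the variable $\eta_\alpha$ therefore retains its original law. By (10), $\mathbb E\chi_{\alpha,j}\gtrsim q_jn^{-2}$.

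If $\chi_{\alpha,j}=1$, then $y_\alpha$ lies in a fixed interval of length $2s_1+1$. Moreover, the witness is $(s_1+A)$-admissible for $y$, so it realizes $T_{s_1+A}(2,m_{s_1+A})$ for that field. Let $G_j$ be the intersection of these two events. It depends only on $y$, and Lemma 3 gives $\mathbb P(G_j)\lesssim\pi(\ell)/\kappa$.

Given $y$, the two states are independent and identically distributed. Cauchy–Schwarz on $G_j$ gives

$$\mathbb E[\chi_{\alpha,j}\chi'_{\alpha,j}]=\mathbb E\big[\mathbb E(\chi_{\alpha,j}\mid y)^2\big]\ge\frac{(\mathbb E\chi_{\alpha,j})^2}{\mathbb P(G_j)}\gtrsim\frac{q_j^2\,\kappa}{n^4\pi(\ell)} .$$

Sum over $j$, using (6) and $\min(w_\alpha,w'_\alpha)\ge bn^2\chi_\alpha\chi'_\alpha$. The result is

$$\mathbb E\min(w_\alpha,w'_\alpha)\gtrsim\frac{Q\kappa}{n^2\pi(\ell)}\asymp Q\,\frac{\pi(n)}{\pi(\ell)}. \tag{13}$$

The minimum never exceeds the geometric mean. Equations (11)–(13), normalized as in Section 3.4, thus prove the first two relations in (2).

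The last relation follows from Theorem 1. If $\kappa/A$ is below the constant required there, then $\ell\asymp1$. In that case $D(\kappa/A)\asymp1$ directly, because the resistances are bounded above and below and the mean horizontal voltage is $1$. ∎

### 4.2 Small perturbations

An elementary identity, valid in any dimension, shows that weak perturbations cannot produce this effect.

Let $z_\alpha=e^{-x_\alpha/2}v_\alpha$, and let $\Pi$ be the orthogonal projector onto the vectors $e^{-x/2}\nabla f$, with $f$ single-valued. Current conservation says that $\Pi z=0$. Under a change $\delta x$, the two Kirchhoff laws give

$$(1-\Pi)(\delta z+\tfrac12\delta x\,z)=0,\qquad \Pi(\delta z-\tfrac12\delta x\,z)=0 .$$

The unit vector $\hat z=z/|z|$, whose squared components are the $p_\alpha$, therefore obeys

$$\delta\hat z=(\Pi-\tfrac12)\big[(\delta x-\langle\delta x\rangle_p)\,\hat z\big].$$

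Since $2\Pi-1$ is a reflection, $|\delta\hat z|^2=\tfrac14\operatorname{Var}_p(\delta x)$.

Along the straight path from $x$ to $x'$, every component of the velocity has modulus at most $2A$. The vector $\hat z$ thus turns through an angle of at most $A$, and in every sample

$$\sum_\alpha\sqrt{p_\alpha p'_\alpha}\ge\cos A\qquad(A\le\pi/2). \tag{14}$$

## 5. From Scaling Laws to Experimental Diagnostics

Equations (2) and (14) locate the onset of reweighting at $A$ of order one. This threshold does not depend on $\kappa$, although the ratio of the largest to the smallest resistance is of order $e^\kappa$ or more. As $\kappa$ grows, a vanishing relative change $A/\kappa$ in the barriers suffices to relocate almost all of the power.

That relocation need not be visible at the terminals. The two states have the same macroscopic resistance and the same breadth, even when their overlap is close to zero. An unchanged resistance is therefore no evidence of unchanged bottlenecks. By Eq. (1), a weak local probe of the link resistances measures $p_\alpha$, so two such maps determine the overlap.

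The comparison also gives a test that involves no critical exponent. For activated barriers and continuous reweighting, Eq. (2) becomes

$$O\asymp\frac{\text{breadth at temperature }T}{\text{breadth at temperature }AT}.$$

Two-state switching multiplies this ratio by $A$. Thermal enabling thus predicts the strength of reweighting, and the overlap distinguishes continuous changes from switching.

These results concern a planar Ohmic network with independent links and large $\kappa$. They do not cover the nonlinear high-bias state of the Au films. Nor do they cover three-dimensional $CrO_2$ compacts, where junctions that share a grain are correlated and the available $A$ may be modest. Lemma 1 and Eq. (14) do not use planarity, but the scaling laws do.

## 6. Conclusions

In the planar hopping network, the links that control the resistance have density of order $L(1/\kappa)^{-2}$. All but an exponentially small share $Ce^{-s/8}$ of the power lies in links that are pivotal, and critical, to within a tolerance $s$.

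A perturbation of amplitude $A$ leaves in place a fraction of order $AQ\,[L(A/\kappa)/L(1/\kappa)]^2$ of the power. Link enabling and link reweighting, introduced in [1] as qualitative modes, thereby obey matching upper and lower bounds and are related by a single scaling law.
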